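\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
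\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Commutators and Inner Automorphisms of CQG]{Commutators, Inner Automorphisms and Normal Subgroups of Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every compact quantum group, the commutator of a class-preserving automorphism with an automorphism in the identity component is conjugation by a character. Hence the identity component of the outer automorphism group is abelian, and compact connected semisimple groups can only act by inner automorphisms. Every compact connected abelian group occurs as this identity component. The proof rests on a maximum principle, which also shows that the group of invariant unitary $2$-cocycles of any rigid $C^*$-tensor category has abelian identity component. We apply the results to normal subgroups.
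\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Iwasawa \cite{Iwa}, the identity component of the automorphism group of a compact group consists of inner automorphisms. For the compact quantum groups of Woronowicz \cite{Wor}, the word ``inner'' can be read in two ways. Wang \cite{Wang-PLMS} considered conjugation by the classical points of a compact quantum group $G$, that is, by the characters of its function algebra. We call these automorphisms \emph{inner} and denote their group by $\Inn(G)$. Patri \cite{Patri} introduced the larger group $\Aut_\chi(G)$ of automorphisms fixing the class of every irreducible representation, which we call \emph{class-preserving}. The two groups agree for connected compact groups \cite{McM}, but differ already for finite groups.

Patri proved that $\Aut_\chi(G)$ is compact for matrix quantum groups, that $\Aut(G)/\Aut_\chi(G)$ is totally disconnected, and that $\Aut_\chi(G)$ stabilises normal subgroups with faithful Haar state \cite[Theorems 3.4, 3.7 and 4.5]{Patri}. Chirvasitu and Patri \cite{CP} showed that for matrix quantum groups $\Aut_\chi(G)$ is an open Lie subgroup of $\Aut(G)$, and that in general it has the same identity component $\Aut^0(G)$ as $\Aut(G)$. In both papers the word ``inner'' refers to $\Aut_\chi(G)$, and the passage from $\Aut_\chi(G)$ down to $\Inn(G)$ is left open.

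The aim of this paper is to carry the structure theorem down to $\Inn(G)$. We show, with no hypothesis on $G$, that
\[
[\Aut_\chi(G),\Aut^0(G)]\subseteq\Inn(G).
\]
We also determine completely the possible identity components of the group $\Out(G)=\Aut(G)/\Inn(G)$. They are exactly the compact connected abelian groups, and for matrix quantum groups exactly the tori.

A class-preserving automorphism gives rise to an invariant $2$-cocycle on the dual of $G$. This connection is well known. Such cocycles were studied for finite groups by Guillot and Kassel \cite{GK} and by Davydov \cite{Dav}, and their classes were computed for connected compact groups and for $q$-deformations by Neshveyev and Tuset \cite{NT1,NT2}. For cosemisimple Hopf algebras with involutive antipode, the corresponding infinitesimal problem can be treated by Bichon's averaging method \cite[Section 5]{Bic}. That method is not available in general, and we use a maximum principle instead. The generator of a circle of cocycles is, under a trace condition, harmonic in the sense of Izumi \cite{Izu} and Neshveyev and Yamashita \cite{NY}. In the cases that matter it has only finitely many eigenvalues, so it attains its maximum and must vanish.

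The contents of the sections are as follows.\\
Section 2 fixes notation.\\
Section 3 proves the maximum principle (Lemma \ref{lem:max}). It follows that the identity component of the group of invariant cocycles of any rigid $C^*$-tensor category is abelian (Theorem \ref{thm:cat}).\\
Section 4 defines a determinant homomorphism from $\Aut_\chi(G)$ to a compact abelian group, and shows that its kernel is totally disconnected modulo $\Inn(G)$ (Theorem \ref{thm:det}). This gives the main result (Theorem \ref{thm:main}).\\
Section 5 realises every compact connected abelian group as the identity component of some $\Out(G)$ (Theorem \ref{thm:real}).\\
Section 6 returns to normal subgroups. Commutators in $\Aut^0(G)$ induce \emph{inner} automorphisms of every normal subgroup (Theorem \ref{thm:normal}). An example shows that the hypothesis on the Haar state in \cite[Theorem 4.5]{Patri} cannot simply be deleted.

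\section{Preliminaries}

Our reference for compact quantum groups and $C^*$-tensor categories is \cite[Chapters 1 and 2]{NT}. Let $G$ be a compact quantum group with canonical Hopf $*$-algebra $(\A,\Phi)$ and counit $\epsilon$. Representations $U\in B(H_U)\otimes\A$ are unitary and finite dimensional. We write $\widehat G$ for a set of representatives of the irreducible ones, containing the trivial representation $\one$. We write $\Mor(U,V)$ for the space of intertwiners from $U$ to $V$, and $\End(U)=\Mor(U,U)$.

The group $\Aut(G)$ of Hopf $*$-algebra automorphisms of $\A$ carries the topology of pointwise norm convergence. One obtains the same topological group from the maximal or the reduced $C^*$-algebra of $G$ \cite[Section 2]{CP}.

A family $v=(v_U)_{U\in\widehat G}$ with $v_U\in B(H_U)$ extends uniquely to all representations in such a way that $v_VT=Tv_U$ for $T\in\Mor(U,V)$. We always use this extension. A family of unitaries $v$ \emph{implements} $\alpha\in\Aut(G)$ if
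\[
(\id\otimes\alpha)(U)=(v_U^*\otimes1)U(v_U\otimes1)\qquad\text{for all }U .
\]
The automorphisms that can be implemented are exactly those in $\Aut_\chi(G)$, and each $v_U$, $U\in\widehat G$, is then unique up to a scalar. If $v$ and $w$ implement $\alpha$ and $\beta$, then $vw$ implements $\alpha\beta$. In this way $\Aut_\chi(G)$ is a closed subgroup of $\prod_{U\in\widehat G}PU(H_U)$. It is therefore compact. If $G$ is a matrix quantum group, it embeds in a finite subproduct and is a Lie group.

\begin{defn}
Let $X_G$ be the compact group of unital $*$-homomorphisms $\A\to\C$, under convolution. For $s\in X_G$ put $\alpha_s=(s^{-1}\otimes\id\otimes s)(\Phi\otimes\id)\Phi$. We set
\begin{gather*}
\Inn(G)=\{\alpha_s:s\in X_G\},\\
\Out(G)=\Aut(G)/\Inn(G),\qquad \Out_c(G)=\Aut_\chi(G)/\Inn(G).
\end{gather*}
\end{defn}

The automorphism $\alpha_s$ is implemented by $v_U=(\id\otimes s)(U)$, and $\Inn(G)$ is a compact normal subgroup of $\Aut(G)$. A superscript $0$ denotes the identity component. By \cite[Theorem 3.7]{Patri}, the group $\Aut(G)/\Aut_\chi(G)$ is totally disconnected. So $\Aut^0(G)$ and $\Out^0(G)$ are the identity components of the compact groups $\Aut_\chi(G)$ and $\Out_c(G)$. A surjection of compact groups maps identity component onto identity component, so $\Out^0(G)$ is the image of $\Aut^0(G)$.

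We now turn to categories. Throughout, $\CC$ is a strict rigid $C^*$-tensor category with simple unit $\one$, closed under finite direct sums and subobjects. The main example is $\Rep(G)$. For an object $Y$, let $r_Y:\one\to\bar Y\otimes Y$ be the isometry obtained by normalising a standard solution of the conjugate equations. The partial trace
\[
\phi_Y:\End(Y\otimes X)\to\End(X),\qquad
\phi_Y(T)=(r_Y^*\otimes1)(1_{\bar Y}\otimes T)(r_Y\otimes1),
\]
is unital, positive, faithful and $\End(X)$-bimodular. For $X=\one$ it is the normalised trace $\tr_Y$ on $\End(Y)$, and in general $\tr_{Y\otimes X}=\tr_X\circ\,\phi_Y$.

For simple objects $X,U,W$, put
\[
M_{XU}^W=\Mor(W,X\otimes U),\qquad N_{XU}^W=\dim M_{XU}^W .
\]
Composition identifies $\End(X\otimes U)$ with $\bigoplus_WB(M_{XU}^W)$. Let $d$ be the intrinsic dimension. By Frobenius reciprocity, $N_{XU}^Wd(W)\le d(X)d(U)$ and $N_{XU}^Wd(X)\le d(W)d(U)$. Hence
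\begin{equation}\label{eq:mult}
N_{XU}^W\le d(U).
\end{equation}

\section{Invariant Cocycles and a Maximum Principle}

\begin{defn}
An \emph{additive cocycle} on $\CC$ is a family of self-adjoint elements $c_{X,Y}\in\End(X\otimes Y)$, natural in $X$ and $Y$, such that $c_{\one,X}=c_{X,\one}=0$ and
\begin{equation}\label{eq:coc}
c_{Y\otimes X,U}+c_{Y,X}\otimes1_U=c_{Y,X\otimes U}+1_Y\otimes c_{X,U}.
\end{equation}
It is \emph{traceless} if $c_{X,U}$ has trace zero on $M_{XU}^W$ for all simple $X,U,W$.
\end{defn}

\begin{lem}\label{lem:max}
Let $c$ be a traceless additive cocycle and let $U$ be a simple object. If the union of the spectra of the operators $c_{X,U}$, with $X$ simple, is finite, then $c_{X,U}=0$ for all $X$.
\end{lem}

\begin{proof}
Let $Y$ and $Z$ be simple. Then $\phi_Y(c_{Y,Z})$ is a scalar, equal to $\tr_{Y\otimes Z}(c_{Y,Z})$. This is a linear combination of the traces of $c_{Y,Z}$ on the spaces $M_{YZ}^W$, so it is zero. By naturality, $\phi_Y(c_{Y,Z})=0$ for every object $Z$. Applying $\phi_Y$ to \eqref{eq:coc} now gives the mean value property
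\begin{equation}\label{eq:harm}
\phi_Y(c_{Y\otimes X,U})=c_{X,U}.
\end{equation}

Let $\mu$ be the largest element of the union of the spectra. By naturality, $c_{Z,U}\le\mu$ for every object $Z$. Choose a simple $X$ such that $\mu$ is an eigenvalue of $c_{X,U}$, and let $p\ne0$ be the corresponding spectral projection. Put
\[
a=\mu-c_{\bar X\otimes X,U}\ge0 .
\]
By \eqref{eq:harm} with $Y=\bar X$,
\[
\phi_{\bar X}\big((1\otimes p)a(1\otimes p)\big)=p(\mu-c_{X,U})p=0 .
\]
Since $\phi_{\bar X}$ is faithful, $a(1\otimes p)=0$. On the other hand, naturality and $c_{\one,U}=0$ give $(r_X^*\otimes1)a=\mu(r_X^*\otimes1)$. Therefore
\[
0=(r_X^*\otimes1)a(1\otimes p)(r_X\otimes1)=\mu\,\phi_X(p).
\]
As $\phi_X(p)\ne0$, we get $\mu=0$. The same argument for $-c$ shows that the smallest eigenvalue is $0$ too.
\end{proof}

Let $Z^2(\CC)$ be the set of natural families of unitaries $\Omega_{X,Y}\in\End(X\otimes Y)$ such that $\Omega_{\one,X}=\Omega_{X,\one}=1$ and
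\[
(\Omega_{Y,X}\otimes1)\Omega_{Y\otimes X,U}=(1\otimes\Omega_{X,U})\Omega_{Y,X\otimes U}.
\]
These are the invariant unitary $2$-cocycles, or equivalently the normalised unitary tensor structures on the identity functor. By naturality, $\Omega_{Y\otimes X,U}$ commutes with $\End(Y\otimes X)\otimes1$, and $\Omega_{Y,X\otimes U}$ commutes with $1\otimes\End(X\otimes U)$. Hence $Z^2(\CC)$ is a group under pointwise multiplication. It is compact, being closed in the product of the unitary groups of the algebras $\End(X\otimes Y)$ with $X,Y$ simple. The generator of a continuous one-parameter subgroup is an additive cocycle.

\begin{thm}\label{thm:cat}
Every continuous homomorphism from a compact connected semisimple Lie group to $Z^2(\CC)$ is trivial. The identity component of $Z^2(\CC)$ is abelian.
\end{thm}

\begin{proof}
A compact connected semisimple Lie group is generated by homomorphic images of $SU(2)$. So, for the first claim, consider a continuous homomorphism $\pi:SU(2)\to Z^2(\CC)$. Let $c$ be the additive cocycle with $\pi(\operatorname{diag}(e^{it},e^{-it}))=e^{itc}$.

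Each $M_{XU}^W$ is a representation of $SU(2)$, and the eigenvalues of $c_{X,U}$ on it are its weights. They are integers, they add up to zero, and by \eqref{eq:mult} they have absolute value less than $d(U)$. By Lemma \ref{lem:max}, $c=0$. Thus $\pi$ is trivial on a maximal torus, and hence trivial.

Every compact connected group is a quotient of the product of a compact connected abelian group and a family of compact simply connected simple Lie groups \cite[Theorem 9.24]{HM}. So the second claim follows from the first.
\end{proof}

The group of unitary monoidal autoequivalences of $\CC$ that fix every simple object up to isomorphism, taken modulo unitary monoidal isomorphism, is a quotient of $Z^2(\CC)$. Its identity component is therefore abelian as well.

\section{Automorphisms and Inner Automorphisms}

Let $v$ implement $\alpha\in\Aut_\chi(G)$. Since $\alpha$ is multiplicative, $v_U\otimes v_V$ and $v_{U\otimes V}$ conjugate $U\otimes V$ in the same way. Hence
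\[
\Omega^v_{U,V}:=(v_U\otimes v_V)v_{U\otimes V}^*\in\End(U\otimes V).
\]
This operator acts on $M_{UV}^W$ by $T\mapsto(v_U\otimes v_V)Tv_W^*$. In particular, $\Omega^{vw}=\Omega^v\Omega^w$.

\begin{lem}\label{lem:inner}
An automorphism is inner if and only if it is implemented by some $v$ with $\Omega^v=1$.
\end{lem}

\begin{proof}
Given $v$, define a linear functional $s$ on $\A$ by $(\id\otimes s)(U)=v_U$. The condition $\Omega^v=1$ says precisely that $s$ is multiplicative, and it forces $v_\one=1$. In that case $(\id\otimes s)(U^*)=v_U^{-1}=v_U^*$, so $s$ preserves the involution. Thus $s\in X_G$ and $v$ implements $\alpha_s$. Conversely, $\alpha_s$ is implemented by such a family.
\end{proof}

Let $\mathcal F$ be the set of triples $(U,V,W)\in\widehat G^3$ with $N_{UV}^W>0$. Define
\[
\partial:\T^{\widehat G}\to\T^{\mathcal F},\qquad
(\partial z)(U,V,W)=(z_Uz_V\bar z_W)^{N_{UV}^W}.
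\]
The cokernel $\mathcal D(G)$ of $\partial$ is a compact abelian group, depending only on the fusion rules.

\begin{defn}
For $\alpha\in\Aut_\chi(G)$ implemented by $v$, let $\Det(\alpha)\in\mathcal D(G)$ be the class of the function
\[
(U,V,W)\mapsto\det\big(\Omega^v_{U,V}\big|_{M_{UV}^W}\big).
\]
\end{defn}

Rescaling the $v_U$ by scalars $z_U$ multiplies this function by $\partial z$. So $\Det$ is a well-defined homomorphism. It is continuous, because the families $v$ that implement some automorphism form a compact group with quotient $\Aut_\chi(G)$. By Lemma \ref{lem:inner}, its kernel contains $\Inn(G)$.

To apply the maximum principle we need a bound that is uniform in $X$.

\begin{lem}\label{lem:osc}
Let $(D_U)_{U\in\widehat G}$ be a family of self-adjoint operators, and suppose that
\[
c_{X,U}=D_X\otimes1+1\otimes D_U-D_{X\otimes U}
\]
belongs to $\End(X\otimes U)$. Let $X,U,W\in\widehat G$, and let $\delta_-$ and $\delta_+$ be the smallest and largest eigenvalues of $D_U$. Then any two eigenvalues of $c_{X,U}$ on $M_{XU}^W$ differ by at most $\delta_+-\delta_-$.
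\end{lem}

\begin{proof}
Let $0\ne T\in M_{XU}^W$ satisfy $c_{X,U}T=\mu T$. Choose an orthonormal basis $(e_k)$ of $H_U$ with $D_Ue_k=\delta_ke_k$, and write $T\xi=\sum_kT_k\xi\otimes e_k$. Since $D_{X\otimes U}T=TD_W$, we have
\[
D_XT_k=T_k(D_W+\mu-\delta_k).
\]
Let $m_X$ and $m_W$ be the largest eigenvalues of $D_X$ and $D_W$.

As $W$ is irreducible, $T$ is injective. So some $T_k$ is nonzero on the top eigenspace of $D_W$, which gives $m_W+\mu-\delta_+\le m_X$.

By Frobenius reciprocity, $T$ gives a nonzero intertwiner $W\otimes\bar U\to X$ whose range lies in the span of the ranges of the $T_k$. As $X$ is irreducible, these ranges span $H_X$. This gives $m_X\le m_W+\mu-\delta_-$.

Thus $\mu$ lies in the interval $m_X-m_W+[\delta_-,\delta_+]$, which does not depend on $T$.
\end{proof}

\begin{thm}\label{thm:det}
For every compact quantum group $G$, the identity component of $\ker\Det$ is contained in $\Inn(G)$. Equivalently, $(\ker\Det)/\Inn(G)$ is profinite.
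\end{thm}

\begin{proof}
First let $G$ be a matrix quantum group. Then $(\ker\Det)^0$ is a compact connected Lie group, so it is generated by its circle subgroups. It suffices to show that a continuous $2\pi$-periodic one-parameter group $(\alpha_t)$ in $\ker\Det$ consists of inner automorphisms.

For each $U\in\widehat G$, lift the corresponding one-parameter subgroup of $PU(H_U)$ to $e^{itD_U}$, with $D_U$ self-adjoint. Then $v_t=(e^{itD_U})_U$ implements $\alpha_t$. Differentiating $\Omega^{v_t}$ at $t=0$, we see that
\[
c_{U,V}=D_U\otimes1+1\otimes D_V-D_{U\otimes V}\in\End(U\otimes V).
\]
This element commutes with $D_{U\otimes V}$, so $\Omega^{v_t}=e^{itc}$. The identity \eqref{eq:coc} is immediate from the formula for $c$.

\emph{Step 1: we may assume that $c$ is a traceless additive cocycle.} Let $\tau(U,V,W)$ be the trace of $c_{U,V}$ on $M_{UV}^W$, and extend $\tau$ additively to the free abelian group $\Z[\mathcal F]$. The map dual to $\partial$ is
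\[
\partial^*:\Z[\mathcal F]\to\Z[\widehat G],\qquad
(U,V,W)\mapsto N_{UV}^W([U]+[V]-[W]).
\]
By assumption, $e^{it\tau}$ lies in the range of $\partial$ for every $t$. So for $x\in\ker\partial^*$ we have $e^{it\tau(x)}=1$ for every $t$, and hence $\tau(x)=0$. Since $\R$ is divisible, $\tau=f\circ\partial^*$ for some homomorphism $f:\Z[\widehat G]\to\R$. Replacing $D_U$ by $D_U-f([U])$, we obtain $\tau=0$. In particular $D_\one=\tau(\one,\one,\one)=0$, so $c_{\one,X}=c_{X,\one}=0$.

\emph{Step 2: the eigenvalues are rational with bounded denominator.} Fix $U\in\widehat G$. Since $\alpha_{2\pi}=\id$, the operator $e^{2\pi iD_V}$ is a scalar for every $V\in\widehat G$. So $e^{2\pi ic_{X,U}}$ is a scalar on each $M_{XU}^W$. The eigenvalues of $c_{X,U}$ on this space are thus congruent to one another modulo $\Z$. They add up to zero, so they lie in $(N_{XU}^W)^{-1}\Z$. By \eqref{eq:mult}, they lie in $(n!)^{-1}\Z$ for any integer $n\ge d(U)$.

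\emph{Step 3: the eigenvalues are bounded.} They add up to zero on each $M_{XU}^W$, so Lemma \ref{lem:osc} gives $\|c_{X,U}\|\le2\|D_U\|$ for all $X\in\widehat G$.

By Steps 2 and 3, the operators $c_{X,U}$, $X\in\widehat G$, have only finitely many eigenvalues altogether. Lemma \ref{lem:max} gives $c=0$, and Lemma \ref{lem:inner} shows that each $\alpha_t$ is inner.

Now let $G$ be arbitrary. The algebra $\A$ is the directed union of its finitely generated Hopf $*$-subalgebras $\A_i$, which define matrix quantum groups $G_i$. Each $\A_i$ is spanned by the coefficients of a subset of $\widehat G$, so it is preserved by $\Aut_\chi(G)$. Restriction maps $\ker\Det$ continuously into the corresponding kernel for $G_i$. Hence, for $\alpha\in(\ker\Det)^0$, the compact sets
\[
S_i=\{s\in X_{G_i}:\alpha_s=\alpha|_{\A_i}\}
\]
are nonempty. They form an inverse system under restriction. Any point of the inverse limit is an element $s\in X_G$ with $\alpha=\alpha_s$.
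\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact quantum group.
\begin{enumerate}
\item If $\beta\in\Aut_\chi(G)$ and $\alpha\in\Aut^0(G)$, then $\beta\alpha\beta^{-1}\alpha^{-1}$ is inner. So $\Out^0(G)$ is a compact abelian group, central in $\Out_c(G)$.
\item The closure of the commutator subgroup of $\Out_c(G)$ is profinite.
\item If $G$ is a matrix quantum group, then $\Out^0(G)$ is a torus, and $\Out_c(G)$ has finite commutator subgroup and center of finite index.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\mathcal D(G)$ is abelian, $\ker\Det$ contains all commutators of elements of $\Aut_\chi(G)$. Together with Theorem \ref{thm:det}, this proves (2).

For fixed $\beta$, the map $\alpha\mapsto\beta\alpha\beta^{-1}\alpha^{-1}$ sends $\Aut^0(G)$ onto a connected subset of $\ker\Det$ containing the identity. By Theorem \ref{thm:det} this subset lies in $\Inn(G)$, which proves (1).

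In the matrix case $\Out_c(G)$ is a compact Lie group, so (3) follows from (1) and (2).
\end{proof}

\begin{cor}
Let $S$ be a compact, connected, simply connected Lie group, and let $\theta:S\to\Aut(G)$ be a continuous homomorphism. Then there is a unique continuous homomorphism $\iota:S\to X_G$ with $\theta(g)=\alpha_{\iota(g)}$ for all $g\in S$.
\end{cor}

\begin{proof}
The group $S$ is semisimple and $\theta(S)\subseteq\Aut_\chi(G)$. For $U\in\widehat G$, the homomorphism $S\to PU(H_U)$ has a unique lift to a unitary representation $g\mapsto v_U(g)$. Then $g\mapsto\Omega^{v(g)}$ is a continuous homomorphism into $Z^2(\Rep(G))$, and it is trivial by Theorem \ref{thm:cat}. As in Lemma \ref{lem:inner}, $v(g)$ defines $\iota(g)\in X_G$. The uniqueness of $\iota$ follows from that of the lifts.
\end{proof}

\begin{rem}
The group $\Out_c(G)$ need not be abelian, since Sah \cite{Sah} found finite groups for which it is not. We do not determine which profinite groups can occur in Theorem \ref{thm:main}(2).
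\end{rem}

\section{Outer Automorphism Calculations}

We now show that Theorem \ref{thm:main} gives the only restriction on $\Out^0(G)$.

\begin{thm}\label{thm:real}
A topological group is isomorphic to $\Out^0(G)$ for some compact quantum group $G$ if and only if it is compact, connected and abelian. It is isomorphic to $\Out^0(G)$ for some compact matrix quantum group if and only if it is a finite dimensional torus.
\end{thm}

Necessity has been proved. For the rest of the section, fix a compact connected abelian group $P$ with dual group $\Lambda$.

The construction imposes a relation of length two and a relation of length three. A certain diagonal matrix can be rescaled to satisfy either of them, but not both. This is suggested by the contractible $2$-complex that admits a finite-to-one open map onto the sphere, an example we recall from the work of Bredon. That example plays no part in the proof.

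\subsection{The quantum group}
Let $I=\Z/3\Z=\{0,1,2\}$, and put
\[
K^0=\{\zeta\in P^I:\zeta_0\zeta_1\zeta_2=1\},\qquad K=K^0\rtimes I .
\]
We view $(\zeta,r)\in K$ as the monomial matrix with entry $\zeta_i$ in position $(i,j)$ whenever $i-j=r$. For $\lambda\in\Lambda$, the group $K$ has a $3$-dimensional representation $a^\lambda$, given by
\[
a^\lambda_{ij}(\zeta,r)=\delta_{i-j,r}\,\lambda(\zeta_i).
\]
Let $\Gamma$ be the dual group of $K^0$. Define injective homomorphisms $\iota_i:\Lambda\to\Gamma$ by $\iota_i(\lambda)(\zeta)=\lambda(\zeta_i)$. If $p_r$ is the indicator function of $K^0\times\{r\}$, then the Hopf $*$-algebra of $K$ and the coefficients of $a^\lambda$ are
\[
\OO(K)=\bigoplus_{r\in I}\C[\Gamma]p_r,\qquad a^\lambda_{ij}=\iota_i(\lambda)p_{i-j}.
\]

Consider the set
\[
E=\{(1,0),(2,0),(0,1),(0,2)\}\subset I^2,
\]
whose elements we write as $e=(e_1,e_2)$. The orbits of a nonzero translation of $I^2$ have three elements, while $E$ has four. Hence
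\begin{equation}\label{eq:trans}
y\in I^2,\quad E+y\subseteq E\quad\Longrightarrow\quad y=0 .
\end{equation}
Put $q_{(m,0)}=\sqrt2$ and $q_{(0,m)}=1$ for $m=1,2$.

Let $\A$ be the universal unital $*$-algebra generated by $\OO(K)$ and elements $b_{ef}$, $e,f\in E$, subject to the following conditions. The matrices
\[
b=(b_{ef})_{e,f},\qquad b'=(q_eq_f^{-1}b_{ef}^*)_{e,f}
\]
are unitary, and
\begin{equation}\label{eq:rel}
a^\lambda_{e_1f_1}\,b_{ef}\,a^\lambda_{e_2f_2}=b_{ef}\qquad(\lambda\in\Lambda,\ e,f\in E).
\end{equation}
For trivial $\lambda$, this reads
\begin{equation}\label{eq:rel0}
p_{e_1-f_1}\,b_{ef}\,p_{e_2-f_2}=b_{ef}.
\end{equation}

Without \eqref{eq:rel}, we have the free product of $\OO(K)$ with the Hopf $*$-algebra of a free unitary quantum group \cite{Wang-CMP,VDW}. By \eqref{eq:rel0}, the relations \eqref{eq:rel} are equivalent to
\[
a^\lambda_{if_1}b_{ef}a^\lambda_{kf_2}=\delta_{i,e_1}\delta_{k,e_2}b_{ef}\qquad(i,k\in I).
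\]
These say that the map $\delta_e\mapsto\delta_{e_1}\otimes\delta_e\otimes\delta_{e_2}$ intertwines $b$ with $a^\lambda\otimes b\otimes a^\lambda$. Such relations generate a Hopf $*$-ideal. So $\A$ is the Hopf $*$-algebra of a compact quantum group $G$, and $b$ is a representation of $G$. If $P$ is a torus, then $K$ is a Lie group and $G$ is a matrix quantum group.

\begin{lem}\label{lem:rep}
The map $\OO(K)\to\A$ is injective, and each $b_{ef}$ is nonzero.
\end{lem}

\begin{proof}
We construct a $*$-representation of $\A$. Let $J$ be an infinite set with $|J|\ge|\Gamma|$. Let $\OO(K)$ act on
\[
\HH=\bigoplus_{r\in I}\HH_r,\qquad \HH_r=\ell^2(\Gamma)\otimes\ell^2(J),
\]
with $p_r$ the projection onto $\HH_r$ and $\Gamma$ acting by translation. This action is faithful.

Let $\LL=\ell^2(\Lambda)\otimes\ell^2(J)$. Put $\LL_{00}=\LL\oplus\LL$, and $\LL_{ij}=\LL$ for all other $i,j\in I$. Let $g$ denote the translation action of $\Lambda$ on each of these spaces, and put $\varepsilon_0=-1$, $\varepsilon_1=\varepsilon_2=1$. The representations $\lambda\mapsto a^\lambda_{ij}$ on $\HH_{i-j}$ and $\lambda\mapsto g(\lambda)^{\varepsilon_i}$ on $\LL_{ij}$ both consist of $|J|$ copies of the regular representation of $\Lambda$. So there are isometries $w_{ij}:\LL_{ij}\to\HH$, with range $\HH_{i-j}$, such that
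\[
a^\lambda_{ij}w_{ij}=w_{ij}\,g(\lambda)^{\varepsilon_i}.
\]

For $m,n\in\{1,2\}$, put $\sigma_{mn}=(-1)^{(m-1)(n-1)}$. Let $\pi_{mn}:\LL\oplus\LL\to\LL$ be the projection onto the first summand if $m=n$, and onto the second otherwise. Define $\beta_{ef}:\LL_{e_2f_2}\to\LL_{e_1f_1}$ by the following table, whose entries come from the $6j$-symbols of the Ising category:
\[
\begin{array}{c|cc}
 & f=(n,0) & f=(0,n)\\ \hline
e=(m,0) & \pi_{mn} & \sigma_{mn}/\sqrt2\\
e=(0,m) & \sigma_{mn} & \pi_{mn}^*
\end{array}
\]
Set $b_{ef}=w_{e_1f_1}\beta_{ef}w_{e_2f_2}^*$. These operators are nonzero. They satisfy \eqref{eq:rel}, because $\beta_{ef}$ commutes with $g$ and $\varepsilon_{e_1}+\varepsilon_{e_2}=0$.

To check that $b$ is unitary, decompose the $f$-th copy of $\HH$ in its domain as $\bigoplus_kw_{kf_2}\LL_{kf_2}$. Decompose the $e$-th copy of $\HH$ in its target as $\bigoplus_jw_{e_1j}\LL_{e_1j}$. Then $b$ is the direct sum, over $(k,j)\in I^2$, of the blocks $(\beta_{ef})_{e_2=k,\,f_1=j}$. In the same way, $b'$ is the direct sum of the blocks $(q_eq_f^{-1}\beta_{ef}^*)_{e_1=k,\,f_2=j}$. For both matrices the blocks are
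\[
\begin{array}{c|cccc}
(k,j) & (0,0) & (0,n) & (m,0) & (m,n)\\ \hline
\text{block} &
\dfrac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix} &
\begin{pmatrix}\pi_{1n}\\ \pi_{2n}\end{pmatrix} &
\begin{pmatrix}\pi_{m1}^*&\pi_{m2}^*\end{pmatrix} &
\sigma_{mn}
\end{array}
\]
and all of them are unitary.
\end{proof}

\subsection{The inner automorphisms}
For $z\in\T^E$ there is a character $s_z\in X_G$ which is the counit on $\OO(K)$ and satisfies $s_z(b_{ef})=\delta_{ef}z_e$. The left and right translations by $s_z$ multiply $b_{ef}$ by $z_e$ and $z_f$ respectively. By Lemma \ref{lem:rep}, it follows that the $b_{ef}$ are linearly independent.

\begin{lem}\label{lem:char}
Every element of $X_G$ is of the form $s_z$. In particular, inner automorphisms of $G$ fix $\OO(K)$ pointwise.
\end{lem}

\begin{proof}
Let $s\in X_G$. On $\OO(K)$ it is evaluation at some $(\zeta,r)\in K$. By \eqref{eq:rel0}, $s(b_{ef})\ne0$ implies $e=f+(r,r)$. The matrix $s(b)$ is unitary, so $E+(r,r)\subseteq E$, and $r=0$ by \eqref{eq:trans}. Thus $s(b)$ is diagonal. Now \eqref{eq:rel} with $e=f$ gives $\zeta_0\zeta_1=\zeta_0\zeta_2=1$. Together with $\zeta_0\zeta_1\zeta_2=1$, this forces $\zeta=1$.
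\end{proof}

\subsection{The outer automorphisms}
The group $P^I$ normalises $K$. So each $d\in P^I$ defines a Hopf $*$-automorphism $\gamma_d$ of $\OO(K)$, with
\[
\gamma_d(a^\lambda_{ij})=\lambda(d_i^{-1}d_j)\,a^\lambda_{ij}.
\]
It depends only on $d$ modulo the diagonal subgroup. Applying $\gamma_d$ and fixing $b$ multiplies the left side of \eqref{eq:rel} by
\begin{equation}\label{eq:factor}
\lambda\big((d_{e_1}d_{e_2})^{-1}d_{f_1}d_{f_2}\big).
\end{equation}
For $d=(d_0,d_1,d_2)=(x,1,1)$ with $x\in P$, this factor is $1$. Hence $\gamma_d$ extends to an automorphism $\theta_x$ of $G$ which fixes $b$.

\begin{proof}[Proof of Theorem \ref{thm:real}]
The homomorphism $x\mapsto\theta_x$ is continuous, so it induces a continuous homomorphism $P\to\Out^0(G)$. As both groups are compact, it suffices to show that this map is bijective.

Suppose that $\theta_x$ is inner. By Lemma \ref{lem:char}, it fixes the elements $a^\lambda_{01}$, which are nonzero. So $\lambda(x)=1$ for all $\lambda$, and $x=1$. This proves injectivity.

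Now let $\alpha\in\Aut^0(G)$. It is class-preserving, so it preserves $\OO(K)$ and restricts to an element of $\Aut^0(K)$. By Iwasawa's theorem for the compact group $K$, this restriction is $\gamma_d$ for some $d\in K^0$. In particular, $\alpha$ fixes each $p_r$. There is also a unitary scalar matrix $v$ with
\[
\alpha(b_{ef})=\sum_{e',f'\in E}\overline{v_{e'e}}\,v_{f'f}\,b_{e'f'}.
\]
Apply $\alpha$ to \eqref{eq:rel0} and use the linear independence of the $b_{e'f'}$. We find that $v_{e'e}v_{f'f}\ne0$ implies $e'-f'=e-f$. So the difference $e'-e$ takes a single value $y$ on the support of $v$. Then $E+y\subseteq E$, and \eqref{eq:trans} shows that $v$ is diagonal.

After composing $\alpha$ with a suitable $\alpha_{s_z}$, we may therefore assume that it fixes $b$. Since $b_{ef}\ne0$, the factor \eqref{eq:factor} must be $1$ for all $\lambda,e,f$. This gives $d_1=d_2$, so $\alpha=\theta_x$ with $x=d_0d_1^{-1}$. This proves surjectivity.
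\end{proof}

\begin{rem}
In Theorem \ref{thm:main}(1), the automorphism $\beta$ cannot be taken arbitrary in $\Aut(G)$. For $G$ as above and $x\ne1$, the commutator of $\theta_x\otimes\id$ with the flip of $G\times G$ is $\theta_x^{-1}\otimes\theta_x$. This is not inner, because its restriction to the first factor is not.
\end{rem}

\section{Inner Automorphisms and Normal Subgroups}

Let $G$ be arbitrary again. Let $N$ be a subgroup of $G$, given by a surjection $\rho:\A\to\B$ of Hopf $*$-algebras, and let $h_N$ be its Haar state. By Wang's criterion \cite{Wang-JFA}, $N$ is normal if and only if, for every $U\in\widehat G$, the projection $(\id\otimes h_N\rho)(U)$ onto the $N$-invariant vectors is $0$ or $1$.

Part (1) of the next theorem is the Hopf algebraic form of \cite[Theorem 4.5]{Patri}. Part (2) strengthens its conclusion for commutators.

\begin{thm}\label{thm:normal}
Let $N$ be a normal subgroup of $G$.
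\begin{enumerate}
\item There is a continuous homomorphism $\alpha\mapsto\alpha_N$ from $\Aut_\chi(G)$ to $\Aut(N)$ such that $\alpha_N\rho=\rho\alpha$.
\item Let $\alpha$ lie in the closure of the commutator subgroup of $\Aut^0(G)$. Then $\alpha_N$ is an inner automorphism of $N$. Moreover, $\alpha=\alpha_{s\circ\rho}\,\gamma$ for some $s\in X_N$ and some $\gamma\in\Inn(G)$ with $\gamma_N=\id$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Wang's criterion, $h_N\rho$ is invariant under $\Aut_\chi(G)$. The Haar state is always faithful on $\B$, so
\[
\ker\rho=\{a\in\A:h_N\rho(a^*a)=0\}.
\]
This ideal is therefore invariant, and $\alpha$ descends to a Hopf $*$-automorphism $\alpha_N$ of $\B$. For fixed $a\in\A$, the element $\alpha(a)$ varies continuously in a finite dimensional space. Hence $\alpha\mapsto\alpha_N$ is continuous.

(2) By (1), $\alpha_N$ lies in the closure of the commutator subgroup of $\Aut^0(N)$. Applying Theorem \ref{thm:main} to $G$ and to $N$, we get $\alpha\in\Inn(G)$ and $\alpha_N=\alpha_s$ for some $s\in X_N$. Since $\alpha_{s\circ\rho}$ induces $\alpha_s$ on $N$, we may take $\gamma=\alpha_{s\circ\rho}^{-1}\,\alpha$.
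\end{proof}

In \cite{Patri}, a subgroup comes with a $C^*$-completion $B$ of $\B$, and one asks for an extension of $\alpha_N$ to $B$. This extension exists when $B$ is the reduced completion, which is the case treated there, and also when $B$ is the maximal completion $B_{\max}$. In the situation of (2), it exists whenever the coproduct extends to maps $B\to B_{\max}\otimes B$ and $B\to B\otimes B_{\max}$, because translations by characters then extend to $B$.

Some condition on $B$ is necessary. The following example uses completions of the kind considered in \cite{BMT,KS}.

\begin{pro}
There are a maximal compact matrix quantum group $G$, a normal subgroup $N$ with $C^*$-algebra $B$, and an inner automorphism in the commutator subgroup of $\Aut^0(G)$ which does not descend to $B$.
\end{pro}

\begin{proof}
Take the free orthogonal quantum group $G=O_3^+$, for which $X_G=O(3)$. It is not coamenable \cite{Ban}, so its reduced $C^*$-algebra has no characters \cite{BMT}. Let $\pi$ be the GNS representation of the Haar state, and let $s\in O(3)$ be a reflection in a plane. Let $B$ be the completion of $\A$ in the representation $\pi\oplus\epsilon\oplus s$.

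For $\pi_1,\pi_2\in\{\pi,\epsilon,s\}$, the representation $(\pi_1\otimes\pi_2)\Phi$ is either bounded for the reduced norm or equal to $\epsilon$ or $s$. So $\Phi$ extends to a map $B\to B\otimes B$, and $B$ defines a subgroup $N$ of $G$. Its coset algebras are $\C1$, so it is normal.

The kernel of a character of $B$ is a prime ideal, so it contains the kernel of $\pi$, of $\epsilon$ or of $s$. Hence $\epsilon$ and $s$ are the only characters of $B$. Choose $g\in SO(3)$ not commuting with $s$. Then $s\circ\alpha_g=g^{-1}sg$ is not a character of $B$, so $\alpha_g$ does not descend to $B$. Finally, $SO(3)$ is connected and perfect, so $\alpha_g$ lies in the commutator subgroup of $\Aut^0(G)$.
\end{proof}

\end{document}
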